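\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,shuffle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ohno}{\mathsf{Ohno}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Drop}{\mathsf{Drop1}}

\begin{document}

\title[Ohno's relation and the Drop 1 relations]
{Ohno's relation and the cyclic sum formula \\ do not generate the Drop 1 relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Maesaka, Seki and Watanabe conjectured that their Drop 1 relations
for multiple zeta values are generated by the linear part of Kawashima's relation,
under harmonic multiplication by indices without ones.
We disprove the stronger statement in which Kawashima's relation is replaced
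by Ohno's relation and the cyclic sum formula.
It fails in every weight $k\ge 11$, and the number of missing relations grows exponentially.
The original conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the question of which classical relations
suffice to remove the entries equal to one from a multiple zeta value (MZV).

For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, the MZV of weight $k_1+\cdots+k_r$ is
\begin{align*}
\zeta(k_1,\ldots,k_r):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\end{align*}
Brown's theorem \cite{Br} implies that every MZV is a combination of MZV's with all entries at least two.
An algorithm with rational coefficients was proposed by Ecalle \cite{E}.
Explicit formulas are due to Kaneko and Sakata \cite{KS} in height one,
and to Murahara and Sakata \cite{MS} for certain sums.
These formulas follow from the derivation relation \cite{IKZ}, hence from Ohno's relation \cite{O}.
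Hirose, Maesaka, Seki and Watanabe \cite{HMSW} found a formula with integer coefficients for every index.
The resulting relations are called the Drop 1 relations.

It is conjectured in \cite{HMSW}, on the basis of computations up to weight $17$,
that the Drop 1 relations are generated by the linear part of Kawashima's relation \cite{Kaw}
under harmonic multiplication by indices without ones.
That linear part contains Ohno's relation \cite{Kaw} and the cyclic sum formula \cite{HO,TW},
and one may ask whether these two families are already enough.
The question has a bearing on the open problem of deducing duality from
the regularized double shuffle relations (see \cite{KM}).
Those relations imply the derivation relation, and duality is among the Drop 1 relations.
The problem would therefore be solved if the derivation relation generated the Drop 1 relations.

We answer the question in the negative (Theorem \ref{thm:main}).
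The Drop 1 formula for $\zeta(1,2,1,3,4)$ does not follow from the two families,
and in every weight $k\ge11$ at least $d_{k-9}$ independent relations are missing.
Here $d_k$ are Zagier's numbers, $\sum_k d_kt^k=(1-t^2-t^3)^{-1}$.
This falls short of deciding the conjecture of \cite{HMSW} or the duality problem.
We settle only the stronger statement, which we have not seen posed or treated in the literature.

The proof has two steps.
First we construct linear forms in weights $11$ and $12$ which annihilate
all the relations in question and all indices without ones.
They come from products of two $3\times3$ determinants, viewed as functions on cyclic words.
Next we move these forms by symmetries of the relations.
The symmetries are the motivic Galois action and one more derivation, which lowers the weight by two.

Section \ref{sec:alg} describes the relations in terms of a non-commutative polynomial ring.
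The two linear forms are constructed in Section \ref{sec:forms}, and the symmetries in Section \ref{sec:sym}.
Section \ref{sec:main} contains the main theorem.

Throughout, a linear form is extended coefficientwise to formal power series in auxiliary variables.

\section{Algebraic structure of the relations}\label{sec:alg}

\subsection{The harmonic product}

Let $\hh:=\Q\langle x,y\rangle$, graded by the length of words, which we call the weight.
Put $\omega:=x+y$ and $z_k:=yx^{k-1}$.
We use the subalgebras
\begin{align*}
\hh^1:=\Q+y\hh\ \supset\ \hh^0:=\Q+y\hh x\ \supset\ \hh^{\ge2}:=\Q\langle z_2,z_3,\ldots\rangle .
\end{align*}
The word $z_{k_1}\cdots z_{k_r}$ stands for the index $(k_1,\ldots,k_r)$.
The harmonic product \cite{H} is the bilinear product on $\hh^1$ with unit $1$ such that
\begin{align*}
z_iv*z_jw=z_i(v*z_jw)+z_j(z_iv*w)+z_{i+j}(v*w).
\end{align*}
Both $\hh^0$ and $\hh^{\ge2}$ are closed under it.
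The shuffle product on $\hh$ is written $\shuffle$.

Let $t_1,t_2,\ldots$ be variables which commute with $x$ and $y$ but not with each other.
For $v=z_{n_1}\cdots z_{n_j}$ put $t_v:=t_{n_1}\cdots t_{n_j}$. Set
\begin{align*}
\alpha:=\sum_{n\ge1}t_nx^{n-1},\qquad \gamma:=1+x\alpha,
\end{align*}
and let $\rho$ be the algebra homomorphism on $\hh$ with
$\rho(x)=x$ and $\rho(y)=(1-y\alpha)^{-1}y\gamma$.
For commuting $t_n$ the next lemma goes back to \cite{IKZ}.

\begin{lem}\label{lem:rho}
We have $\rho(\omega)=(1-y\alpha)^{-1}\omega$. For $w\in\hh^1$,
\begin{align}
\sum_v t_v\,(v*w)=\rho(w)(1-y\alpha)^{-1},\qquad
\sum_v t_v\,(v*w)\,\omega=\rho(w\omega),
\label{eq:rho}
\end{align}
where $v$ runs over all words in $\hh^1$.
\end{lem}

\begin{proof}
The first claim is the identity $y\gamma+(1-y\alpha)x=\omega$.
A term of $v*w$ is obtained by inserting letters of $v$ before each letter $z_k$ of $w$ and at the end,
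and by merging at most one letter of $v$ into each $z_k$.
Each place of insertion contributes $(1-y\alpha)^{-1}$,
and merging replaces $z_k$ by $y\gamma x^{k-1}$.
This proves the first formula in \eqref{eq:rho}. Multiplying by $\omega$ gives the second.
\end{proof}

\subsection{Ohno's relation and the cyclic sum formula}

Let $\tau$ be the anti-automorphism of $\hh$ exchanging $x$ and $y$.
Define $\Q[[u]]$-linear automorphisms of $\hh[[u]]$ by
\begin{align*}
\sigma(x)=x,\quad \sigma(y)=y(1-ux)^{-1},\qquad
\bar\sigma:=\tau\sigma\tau,\qquad \Delta:=\bar\sigma\sigma^{-1}.
\end{align*}
They preserve $\hh^0[[u]]$, and
\begin{align}
\Delta(x)=(1-uy)^{-1}x,\qquad \Delta(\omega)=\omega.
\label{eq:Delta}
\end{align}
The space $\Ohno$ of Ohno's relations is spanned by the coefficients of
$\sigma(w)-\sigma(\tau w)$ for $w\in\hh^0$.
The following facts are from \cite{IKZ}. We include the proofs to fix conventions.

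\begin{lem}\label{lem:IKZ}
{\rm (i)} The space $\Ohno$ is spanned by the elements $w-\tau w$ and the coefficients of $w-\Delta(w)$,
for $w\in\hh^0$.

{\rm (ii)} Put $\eta:=(1+uy)^{-1}$. Then $\eta*w=\eta\shuffle\Delta(w)$ for $w\in\hh^1$.
\end{lem}

\begin{proof}
(i) The constant term of $\sigma-\sigma\tau$ is $1-\tau$.
The claim follows from $\sigma-\sigma\tau=(1-\Delta)\sigma-(1-\tau)\sigma\tau$
and the invertibility of $\sigma$.

(ii) Let $\kappa$ be the automorphism with $\kappa(x)=\eta x$ and $\kappa(y)=\eta y$.
Then $\eta\shuffle w=\kappa(w)\eta$.
Specialize Lemma \ref{lem:rho} at $t_1=-u$ and $t_n=0$ $(n\ge2)$.
It gives $\eta*w=\rho(w)\eta$, and $\rho$ agrees with $\kappa\Delta$ on $x$ and $\omega$.
\end{proof}

We call a word \emph{mixed} if it contains both letters. For a mixed word $W$ put
\begin{align*}
C(W):=\sum_{W=PxQ}yQPx-\sum_{W=PyQ}yQPx,
\end{align*}
where the sums run over the occurrences of the indicated letter.
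The cyclic sum formula \cite{HO} says that $C(W)$ is a relation among MZV's.
Let $\Cyc$ be the span of all $C(W)$.

\subsection{The Drop 1 relations}

The space $\Drop$ of \cite{HMSW} is the kernel of an explicit weight-preserving projection
$\hh^0\to\hh^{\ge2}$. In particular
\begin{align}
\hh^0=\hh^{\ge2}\oplus\Drop .
\label{eq:direct}
\end{align}
Define the graded subspaces
\begin{align*}
I:=\operatorname{span}_\Q\{v*w\mid v\in\hh^{\ge2},\ w\in\Ohno+\Cyc\},\qquad J:=I+\hh^{\ge2}.
\end{align*}
The second main theorem of \cite{HMSW} states that $v*w\in\Drop$ whenever $v\in\hh^{\ge2}$
and $w$ lies in the linear part of Kawashima's relation.
Since that part contains $\Ohno$ and $\Cyc$ \cite{Kaw,TW}, we have $I\subset\Drop$.
Hence \eqref{eq:direct} gives
\begin{align}
\Drop/I\simeq\hh^0/J .
\label{eq:quot}
\end{align}

\section{Two linear forms built from determinants}\label{sec:forms}

\subsection{Definition}

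For an integer $p$ and positive integers $a_1,a_2,a_3$, let $\varepsilon_p(a_1,a_2,a_3)$ be the determinant
of the matrix whose $i$-th row is $(\delta_{a_i,1},\delta_{a_i,2},\delta_{a_i,p})$.
It vanishes identically if $p\le2$.
Let $h_{p,q}$ be the linear form on $\hh$ which is invariant under rotation of words, satisfies
\begin{align*}
h_{p,q}(y^{b_1}x^{a_1}y^{b_2}x^{a_2}y^{b_3}x^{a_3})
=\varepsilon_p(a_1,a_2,a_3)\,\varepsilon_q(b_1,b_2,b_3)\qquad(a_i,b_i\ge1),
\end{align*}
and vanishes on every word that is not a rotation of one of these.
By a \emph{run} we mean a maximal block of equal letters in a word read cyclically.
Thus $h_{p,q}$ is alternating in the lengths of the runs of $y$, and also in those of $x$.

Reversing a word induces an odd permutation of each of the two triples.
Therefore $h_{p,q}$ is invariant under reversal, and $h_{p,q}\tau=h_{q,p}$.

\begin{lem}\label{lem:cancel}
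Let $r\ge2$, let $n,c_1,\ldots,c_{r-1}$ be positive integers,
and let $U$ be a word that begins and ends with $x$. Then
\begin{align*}
\sum_{\substack{e_1+\cdots+e_r=n\\ e_i\ge1}}
h_{p,q}(y^{e_1}x^{c_1}y^{e_2}\cdots x^{c_{r-1}}y^{e_r}U)=0 .
\end{align*}
\end{lem}

\begin{proof}
Exchanging $e_1$ and $e_2$ changes the sign of the summand.
\end{proof}

Define linear forms on $\hh^0$ by
\begin{align*}
\psi_{11}(w):=h_{3,3}(w\omega),\qquad \psi_{12}(w):=(h_{4,3}+h_{3,4})(w\omega).
\end{align*}
The form $\psi_k$ is supported in weight $k$.
For $w_{11}:=z_1z_2z_1z_3z_4$ and $w_{12}:=z_1z_2z_1z_3z_5$ we find
\begin{align}
\psi_{11}(w_{11})=\psi_{12}(w_{12})=-1 .
\label{eq:nonzero}
\end{align}
Indeed the runs of $y$ have lengths $(2,2,1)$ in $w_kx$ and $(3,2,1)$ in $w_ky$.

\subsection{Vanishing on the linear relations}

\begin{prop}\label{prop:linear}
The forms $\psi_{11}$ and $\psi_{12}$ vanish on $\Ohno+\Cyc$.
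\end{prop}

\begin{proof}
Let $h$ be $h_{3,3}$ or $h_{4,3}+h_{3,4}$, and put $\psi(w):=h(w\omega)$.
From $h\tau=h$ and rotation invariance we get $\psi\tau=\psi$.

Up to rotation, a mixed word has the form $W=y^{b_1}x^{a_1}\cdots y^{b_s}x^{a_s}$ with $a_i,b_i\ge1$.
With $g:=(1-ux)^{-1}$ we have
\begin{align*}
\sigma(y^b)=\sum_{r\ge1}\ \sum_{e_1+\cdots+e_r=b}y^{e_1}(g-1)y^{e_2}\cdots(g-1)y^{e_r}g .
\end{align*}
Apply Lemma \ref{lem:cancel} to each run of $y$ in $W$ in turn.
Only the terms with $r=1$ survive, so $h_{p,q}(\sigma W)=h_{p,q}(\prod_i y^{b_i}gx^{a_i})$.
Column operations in the determinant give
\begin{align*}
\sum_{j_1,j_2,j_3\ge0}u^{j_1+j_2+j_3}\varepsilon_p(a_1+j_1,a_2+j_2,a_3+j_3)
=\sum_{j\ge0}u^j\varepsilon_{p-j}(a_1,a_2,a_3).
\end{align*}
Hence, on mixed words,
\begin{align*}
h_{p,q}\sigma=\sum_{j\ge0}u^jh_{p-j,q},\qquad
h_{p,q}\bar\sigma=\sum_{j\ge0}u^jh_{p,q-j},
\end{align*}
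the second formula being the conjugate of the first by $\tau$.
For both choices of $h$ this yields $h\sigma=h\bar\sigma$.
Since $\sigma^{-1}$ preserves the span of the mixed words, $h\Delta=h$ on that span.
By \eqref{eq:Delta} we obtain $\psi\Delta=\psi$.
Now Lemma \ref{lem:IKZ} (i) shows that $\psi$ vanishes on $\Ohno$.

Write $\Delta=1+u\Delta_1+u^2\Delta_2+\cdots$.
By \eqref{eq:Delta}, the operator $2\Delta_2-\Delta_1^2$ is the derivation
$x\mapsto y\omega x$, $y\mapsto-y\omega x$.
The form $h$ kills the image of every mixed word under it.
By reversal invariance, the same is true for the derivation $\partial'$ with
$\partial'x=x\omega y$ and $\partial'y=-x\omega y$.
As $h(yQPx\omega)=h(Px\omega yQ)$, we conclude that $\psi(C(W))=h(\partial'W)=0$.
\end{proof}

\subsection{Vanishing on products}

\begin{prop}\label{prop:product}
Let $v$ be a non-empty word in $\hh^{\ge2}$ and let $w\in\hh^0$.
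Then $\psi_{11}(v*w)=\psi_{12}(v*w)=0$.
\end{prop}

\begin{proof}
Let $h:=h_{p,q}$ with $p,q\in\{3,4\}$.
In $vx$ and $vy$ at most one run of $y$ has length greater than one.
So $h(v\omega)=0$, which settles the case $w=1$.

Let $w=y^{b_1}x^{a_1}\cdots y^{b_s}x^{a_s}$ with $s,a_i,b_i\ge1$.
Set $t_1=0$, so that $\alpha$ is divisible by $x$.
By \eqref{eq:rho} it is enough to prove
\begin{align}
h(\rho(w\omega))=h(w\omega).
\label{eq:goal}
\end{align}
Expanding $\rho(y)=\sum_{j\ge0}(y\alpha)^jy(1+x\alpha)$, we get
\begin{align}
\rho(y^b)=\sum y^{e_1}\beta_1y^{e_2}\cdots\beta_{r-1}y^{e_r}\gamma .
\label{eq:expand}
\end{align}
The sum is over $r\ge1$, over $\beta_i\in\{\alpha,x\alpha\}$, and over positive integers $e_i$ with
$\sum e_i=b+\#\{i\mid\beta_i=\alpha\}$.
The monomials in the $t_n$ do not depend on the $e_i$, so Lemma \ref{lem:cancel} applies to these sums.
Put
\begin{align*}
b:=b_1,\qquad U:=\gamma x^{a_1}\,y^{b_2}\gamma x^{a_2}\cdots y^{b_s}\gamma x^{a_s}.
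\end{align*}
Then the lemma gives
\begin{align}
h(\rho(wx))=h(y^bUx).
\label{eq:wx}
\end{align}

In $\rho(wy)$ the factors $\rho(y^{b_i})$ with $i\ge2$ are treated in the same way.
What remains is
\begin{align*}
h(\rho(wy))=\sum_{j\ge0}\sum h\bigl(y^{e_1}\beta_1\cdots\beta_{r-1}y^{e_r}\,U\,(y\alpha)^j\,y\,(1+x\alpha)\bigr),
\end{align*}
with the inner sum as in \eqref{eq:expand}. We separate the two terms of the last factor.

Take first the term $x\alpha$.
Lemma \ref{lem:cancel} forces $r=1$.
Moreover $j=0$, since otherwise there are two runs of $y$ of length one.
The contribution is $h(y^bU\,yx\alpha)$.

Take next the term $1$, and rotate the final $y$ to the front.
For the same two reasons we may assume $r\le2$ and $j\le1$.
The terms with $r=1$ give $h(y^{b+1}U)+h(y^{b+1}U\,y\alpha)$.
For $r=2$, Lemma \ref{lem:cancel} gives
\begin{align*}
\sum_{e_1+e_2=n}h\bigl(y^{e_1+1}\beta_1y^{e_2}U(y\alpha)^j\bigr)=-h\bigl(y\beta_1y^nU(y\alpha)^j\bigr).
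\end{align*}
The right hand side vanishes if $j=1$.
For $j=0$ we use it with $(\beta_1,n)=(x\alpha,b)$ and $(\alpha,b+1)$.
Altogether,
\begin{align}
h(\rho(wy))=h(y^{b+1}U)+h\bigl([y^bU,\,yx\alpha]\bigr)+h\bigl([y^{b+1}U,\,y\alpha]\bigr).
\label{eq:wy}
\end{align}
The last two terms need attention because the $t_n$ do not commute.

A word on which $h$ is non-zero has only one run of $x$ of length at least three.
So at most one factor $\gamma$ of $U$ contributes a non-constant term $t_mx^m$, where $m\ge2$.
For any positive integers $c_1,c_2,c_3$ we have
\begin{align*}
&\varepsilon_p(c_1+m,c_2,c_3)+\varepsilon_p(c_1,c_2+m,c_3)+\varepsilon_p(c_1,c_2,c_3+m)\\
&\qquad=\varepsilon_{p-m}(c_1,c_2,c_3)=0,
\end{align*}
because $p-m\le2$. Therefore $h(y^bUx)=h(wx)$ and $h(y^{b+1}U)=h(wy)$.

The two commutator terms in \eqref{eq:wy} vanish unless $s=2$. In that case they equal
\begin{align*}
\varepsilon_q(b,b_2,1)\sum_{m,n\ge2}[t_m,t_n]\,\mu(m,n)
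\quad\text{and}\quad
\varepsilon_q(b+1,b_2,1)\sum_{m,n\ge2}[t_m,t_n]\,\mu(m,n-1),
\end{align*}
where $\mu(m,c):=\varepsilon_p(a_1+m,a_2,c)+\varepsilon_p(a_1,a_2+m,c)$.
The two terms of $\mu$ cancel if $a_1=a_2$.
Since $p-m\le2$, it follows that $\mu(m,c)\ne0$ requires
$\{a_1,a_2\}=\{1,2\}$, $c\in\{1,2\}$ and $m=p-c$.
In that case $\mu(m,c)=a_1-a_2$, whichever value $c$ takes.
In the first sum only $(m,n)=(2,2)$ can occur, and its commutator is zero.
In the second sum we get $(2,2)$ if $p=3$.
If $p=4$ we get $(3,2)$ and $(2,3)$, which cancel each other.
Adding \eqref{eq:wx} and \eqref{eq:wy}, we obtain \eqref{eq:goal}.
\end{proof}

By Propositions \ref{prop:linear} and \ref{prop:product}, the forms $\psi_{11}$ and $\psi_{12}$ vanish on $J$.

\section{Symmetries of the relations}\label{sec:sym}

\subsection{Operators of Ihara type}

We identify the graded dual of $\hh$ with $V:=\Q\langle X,Y\rangle$,
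the words in $X,Y$ being dual to the words in $x,y$.
The transpose of $\tau$ is again denoted by $\tau$. Put $E:=X-Y$.
For a homogeneous $\varphi\in V$ of degree at least two, let $d_\varphi$ be the derivation of $V$ with
$d_\varphi X=0$ and $d_\varphi Y=[\varphi,Y]$. Set
\begin{align*}
s_\varphi(\Psi):=d_\varphi(\Psi)+\Psi\varphi,
\end{align*}
and let $D_\varphi:\hh\to\hh$ be the transpose of $s_\varphi$.
It lowers the weight by $\deg\varphi$.

\begin{lem}\label{lem:Ihara}
Suppose that
\begin{align}
\tau(\varphi)=\varphi,\qquad [Y,\varphi]\in[E,V].
\label{eq:special}
\end{align}
Then $D_\varphi$ commutes with $\tau$ and preserves $\hh^1$, $\hh^0$, $\hh^{\ge2}$ and $\Q+\Cyc$.
\end{lem}

\begin{proof}
Checking on generators, we see that $\tau d_\varphi\tau=d_\varphi-[\varphi,\,\cdot\,]$.
Hence $\tau s_\varphi\tau=s_\varphi$.
The operator $s_\varphi$ preserves each of $XV$, $VY$ and $VY^2V$.
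This proves the claim for $\hh^1$, $\hh^0$ and $\hh^{\ge2}$,
whose annihilators are $XV$, $XV+VY$ and $XV+VY+VY^2V$.

The value of $YfX$ on $C(W)$ is the sum of the values of $Ef$ on the rotations of $W$.
So the annihilator of $\Q+\Cyc$ is
\begin{align*}
XV+VY+\{YfX\mid Ef\in N\},\qquad N:=[V,V]+\Q[X]+\Q[Y].
\end{align*}
Write $\varphi=X\varphi^X+Y\varphi^Y=\varphi_XX+\varphi_YY$.
Modulo $XV+VY$ we have $s_\varphi(YfX)\equiv Yf'X$, where
\begin{align*}
f'=d_\varphi f+(\varphi^YY-\varphi)f+fX\varphi_X .
\end{align*}
Using $d_\varphi E=[Y,\varphi]$, we find that modulo $[V,V]$
\begin{align*}
Ef'&\equiv d_\varphi(Ef)+\bigl([\varphi,Y]+E\varphi^YY-E\varphi+X\varphi_XE\bigr)f\\
&=d_\varphi(Ef)+X(\varphi^X+\varphi^Y-\varphi_X-\varphi_Y)Yf .
\end{align*}
The linear map deleting the first and the last letter of a word kills $[E,\varphi']$
for every $\varphi'$ of positive degree.
It sends $[Y,\varphi]$ to $\varphi_X+\varphi_Y-\varphi^X-\varphi^Y$,
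which is therefore zero by \eqref{eq:special}.
Since $d_\varphi$ preserves $N$, the condition $Ef\in N$ implies $Ef'\in N$.
\end{proof}

\subsection{A derivation of weight two}

The element $\varphi=XY+YX$ satisfies \eqref{eq:special}, because $[Y,\varphi]=[Y^2,E]$.
Let $\delta$ be the restriction of $D_{XY+YX}$ to $\hh^0$. Note that $\delta(z_2)=1$.
Derivations of this kind occur as lowering operators for multiple Eisenstein series \cite{BI,BKM}.

\begin{prop}\label{prop:delta}
The operator $\delta$ is a derivation of $(\hh^0,*)$ and preserves $\Ohno$.
\end{prop}

\begin{proof}
Identify the dual $V/XV$ of $\hh^1$ with the free algebra generated by $Y_k:=YX^{k-1}$ $(k\ge1)$.
The coproduct dual to $*$ is the algebra homomorphism for which
$G(t):=1+\sum_kY_kt^k$ is group-like.
In particular $Y_1$ and $Y_2-Y_1^2/2$ are primitive.

The derivation $\xi:=d_\varphi-[XY,\,\cdot\,]$ satisfies $\xi(Y_k)=[Y_{k+1},Y_1]$, and
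\begin{align*}
s_\varphi(\Psi)\equiv\xi(\Psi)+\Psi Y_2\pmod{XV}.
\end{align*}
As $\xi G(t)=t^{-1}[G(t),Y_1]$, the map $\xi$ is a coderivation.
So is right multiplication by $Y_2-Y_1^2/2$.
Words ending with $Y_1$ vanish on $\hh^0$.
Hence $\delta$ is the restriction of a derivation of $(\hh^1,*)$.

The transpose of $\sigma$ is the algebra homomorphism $Y_k\mapsto\sum_{j=0}^{k-1}u^jY_{k-j}$.
It commutes with $\xi$ and sends $Y_2$ to $Y_2+uY_1$.
Thus $\delta$ commutes with $\sigma$ on $\hh^0$.
It also commutes with $\tau$, so it preserves $\Ohno$.
\end{proof}

\subsection{The motivic derivations}

Let $\mathcal A$ be the graded algebra of motivic MZV's modulo $\zeta^{\mathfrak m}(2)$.
Let $\zeta^{\mathfrak a}:\hh\to\mathcal A$ be the shuffle-regularized evaluation.
It is multiplicative for $*$ on $\hh^0$.
For $k\ge3$, denote by $\mathfrak g_k\subset V$ the space of forms $\lambda\circ\zeta^{\mathfrak a}$,
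where $\lambda$ is a linear form on $\mathcal A_k$ vanishing on products.
We use the following known results.

\begin{enumerate}
\item[(M1)] (Brown \cite{Br}.)
The algebra $\mathcal A$ is a polynomial algebra, and $\zeta^{\mathfrak a}(\hh^{\ge2})=\mathcal A$.
If $T$ is a variable of weight two, then $\dim\mathcal A[T]_k=d_k$.
Moreover $\operatorname{Spec}\mathcal A$ is a pro-unipotent group under the Ihara product,
with Lie algebra $\prod_k\mathfrak g_k$.
Thus for each algebra homomorphism $g:\mathcal A\to\Q$ there are $\varphi_k\in\mathfrak g_k$ such that
$g(\zeta^{\mathfrak a}(w))$ is the constant term of $\exp(\sum_kD_{\varphi_k})(w)$ for all $w\in\hh$.
\item[(M2)] Each $\varphi\in\mathfrak g_k$, written in the variables $X$ and $-Y$,
belongs to the Grothendieck--Teichm\"uller Lie algebra.
Hence it is a Lie polynomial satisfying \eqref{eq:special}
(Drinfeld \cite[Proposition 5.7]{D}).
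\item[(M3)] (Racinet \cite[\S4.3]{R}; see also \cite[Appendix A]{F}.)
Let $\partial$ be the linear map on $\hh^1$ which deletes a final letter $y$ and kills $\hh^0$.
For each $\varphi\in\mathfrak g_k$ there is $c\in\Q$ such that
$D_\varphi+c\,\partial^k$ is a derivation of $(\hh^1,*)$.
\end{enumerate}

\begin{prop}\label{prop:motivic}
For $\varphi\in\mathfrak g_k$, the operator $D_\varphi$ is a derivation of $(\hh^0,*)$ and preserves $\Ohno$.
\end{prop}

\begin{proof}
The first claim follows from (M3).
Since $\varphi$ is a Lie polynomial, $D_\varphi$ is a derivation for $\shuffle$. So is $\partial$.
The series $\eta$ is the shuffle exponential of $-uy$, whence $D_\varphi\eta=0$ and $\partial\eta=-u\eta$.
Let $w\in\hh^0$, and apply $D_\varphi+c\,\partial^k$ to Lemma \ref{lem:IKZ} (ii). We get
\begin{align*}
\eta*D_\varphi w+c(-u)^k\,\eta*w=\eta\shuffle D_\varphi\Delta w+c(-u)^k\,\eta\shuffle\Delta w .
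\end{align*}
By the same lemma this reduces to $\eta\shuffle\Delta D_\varphi w=\eta\shuffle D_\varphi\Delta w$.
Hence $D_\varphi$ commutes with $\Delta$ on $\hh^0$.
It commutes with $\tau$ by (M2) and Lemma \ref{lem:Ihara}.The proposition now follows from Lemma \ref{lem:IKZ} (i).
\end{proof}

\section{The missing relations}\label{sec:main}

For $\varphi_k\in\mathfrak g_k$ $(k\ge3)$ and $a\in\Q$, consider the operator
\begin{align}
B:=\exp\Bigl(\sum_kD_{\varphi_k}\Bigr)\exp(a\delta):\hh^0\to\hh^0 .
\label{eq:B}
\end{align}
It is well defined, and $B-1$ lowers the weight.

\begin{lem}\label{lem:B}
The operator $B$ is an automorphism of $(\hh^0,*)$ preserving $\hh^{\ge2}$ and $J$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Ihara} and Propositions \ref{prop:delta} and \ref{prop:motivic},
the operators $\delta$ and $D_{\varphi_k}$ are derivations of $(\hh^0,*)$
which preserve $\hh^{\ge2}$ and $\Q+\Ohno+\Cyc$.
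The space $J$ is the $\hh^{\ge2}$-submodule generated by the latter space.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $k\ge11$,
\begin{align*}
\dim_\Q(\Drop/I)_k\ \ge\ d_{k-11}+d_{k-12}=d_{k-9}\ >0,
\end{align*}
where $d_{-1}=0$.
Moreover, neither $z_1z_2z_1z_3z_4$ nor $z_1z_2z_1z_3z_5$ is congruent modulo $I$ to an element of $\hh^{\ge2}$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{eq:nonzero}, since $\psi_{11}$ and $\psi_{12}$ vanish on $J$.

Define a homomorphism of graded algebras
\begin{align*}
\chi:(\hh^{\ge2},*)\to\mathcal A[T],\qquad \chi(v):=\zeta^{\mathfrak a}(\exp(T\delta)v).
\end{align*}
It is surjective modulo $T$ by (M1), and $\chi(z_2)=T$. Hence $\chi$ is surjective.

Suppose that $v,v'\in\hh^{\ge2}$ satisfy $v*w_{11}+v'*w_{12}\in J$.
Take any algebra homomorphism $\mathcal A[T]\to\Q$,
and let $c$ and $c'$ be the images of $\chi(v)$ and $\chi(v')$.
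By (M1) there is an operator $B$ of the form \eqref{eq:B} such that $c$ and $c'$
are the constant terms of $Bv$ and $Bv'$.
Lemma \ref{lem:B} gives $Bv*Bw_{11}+Bv'*Bw_{12}\in J$.
Apply $\psi_j$ and use Proposition \ref{prop:product}. We obtain
\begin{align*}
c\,\psi_j(Bw_{11})+c'\,\psi_j(Bw_{12})=0\qquad(j=11,12).
\end{align*}
Since $B-1$ lowers the weight, \eqref{eq:nonzero} shows that
\begin{align*}
\psi_{12}(Bw_{11})=0,\qquad \psi_{11}(Bw_{11})=\psi_{12}(Bw_{12})=-1 .
\end{align*}
Therefore $c=c'=0$.
As $\mathcal A[T]$ is a polynomial algebra, it follows that $\chi(v)=\chi(v')=0$.

Thus the kernel of the map
\begin{align*}
\hh^{\ge2}_{k-11}\oplus\hh^{\ge2}_{k-12}\to(\hh^0/J)_k,\qquad (v,v')\mapsto v*w_{11}+v'*w_{12},
\end{align*}
is contained in the kernel of $\chi\oplus\chi$.
By (M1) its rank is at least $d_{k-11}+d_{k-12}$, and \eqref{eq:quot} completes the proof.
\end{proof}

\begin{rem}
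The theorem does not contradict the conjecture of \cite{HMSW}.
According to the computations reported there, neither $\psi_{11}$ nor $\psi_{12}$
vanishes on the whole linear part of Kawashima's relation.
The theorem shows that, in every weight $k\ge11$, the conjecture can hold only with the help
of Kawashima's relations outside $\Ohno+\Cyc$.
\end{rem}

\end{document}
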